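\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Correctness Proof for Linear-Time \\ Maximum Matching on Cocomparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A maximum-cardinality matching of a cocomparability graph with $n$~vertices and $m$~edges can be found in $O(n+m)$~time.
Mertzios, Nichterlein, and Niedermeier proved this by analyzing a greedy algorithm that runs on a \emph{Lexicographic Depth First Search (LDFS)} ordering.
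We give a short proof of their theorem that needs no potential function, no alternating paths, and no exchange argument.
Adapting an idea of Coffman and Graham from two-processor scheduling, we read off a Tutte--Berge certificate from the greedy matching in a single scan.
\end{abstract}

\section{Introduction}

In the \textsc{Matching} problem one looks for a largest set of pairwise disjoint edges in an undirected graph.
The classical algorithm of Micali and Vazirani~\cite{MV80} takes $O(m\sqrt{n})$~time on graphs with $n$~vertices and $m$~edges, and a recent preprint~\cite{OAI26} announces a randomized $(n+m)^{1+o(1)}$-time algorithm.
On several graph classes it suffices to match greedily along a suitable vertex ordering.
Examples are interval graphs~\cite{MJ89}, strongly chordal graphs~\cite{DK98}, and Dragan's greedy matchable graphs~\cite{Dragan97}.
For rooted directed path graphs, Biedl and Rote~\cite{BR26} recently gave a faster implementation and a self-contained optimality proof of this rule.

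The \emph{cocomparability} graphs are the graphs whose non-edges can be oriented transitively.
They include all interval graphs and all permutation graphs.
\textsc{Matching} on this class has long been known to be related to scheduling: by a theorem of Fujii, Kasami, and Ninomiya~\cite{FKN69}, an optimal two-processor schedule of a partial order yields a maximum matching of its incomparability graph (see also~\cite{HM86}).
Coffman and Graham~\cite{CG72} compute such a schedule from a lexicographic labeling of the jobs.
Their input, however, is the precedence relation, which describes the non-edges of the graph.

Mertzios, Nichterlein, and Niedermeier~\cite{MNN18} achieved $O(n+m)$~time by showing that the greedy algorithm \emph{Rightmost Matching (RMM)} is optimal on every LDFS umbrella-free ordering.
Their proof compares the greedy matching with a maximum matching that minimizes an exponentially weighted potential function.
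One case analysis excludes vertex quadruples with six properties, three of which concern alternating paths.
A second case analysis then shows that the two matchings coincide.

\subparagraph*{Our contribution}
We prove the same theorem, for the same algorithm and the same orderings, by looking only at the greedy matching (Theorem~\ref{thm:main}).
We mark a vertex if it is unmatched or if its matching edge passes leftwards over a marked vertex.
Deleting the partners of the marked vertices separates the marked vertices from each other (Lemma~\ref{lem:cut}), and optimality follows by counting.
The correctness proof uses nothing but the two defining properties of the ordering.
As in~\cite{MNN18}, the linear-time computation of the ordering is taken from~\cite{MS99,KM14}.

The marking is adapted from the block decomposition of Coffman and Graham~\cite{CG72}, which is the closest earlier argument; Remark~\ref{rem:scheduling} compares the two.
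The deleted vertices also form a certificate of optimality (Corollary~\ref{cor:robust}).
For \textsc{Minimum Path Cover}, a certifying algorithm on the same orderings is due to Corneil, Dalton, and Habib~\cite{CDH13}.

\subparagraph*{Preliminaries}
Graphs are finite, simple, and given by adjacency lists.
For a graph $G=(V,E)$ and a set $S\subseteq V$, we write $G-S$ for the subgraph induced by $V\setminus S$.
The two ends of an edge of a matching~$M$ are \emph{partners}, and a vertex without a partner is \emph{free}.
A matching is \emph{maximum} if no matching has more edges.
We use the easy direction of the Tutte--Berge formula~\cite{Tutte47,Berge58} in the following form.

\begin{observation}\label{obs:certificate}
Let $M$ be a matching of~$G$, and let $S$ be a set of vertices that all have partners outside~$S$.
If every component of $G-S$ contains at most one vertex that is free or has its partner in~$S$, then $M$ is maximum.
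\end{observation}

\begin{proof}
The $|M|-|S|$ edges of~$M$ that avoid~$S$ miss at most one vertex in each component of $G-S$.
Hence every matching of~$G$ has at most $|M|-|S|$ edges that avoid~$S$, and it has at most $|S|$ other edges.
\end{proof}

\section{A short proof for cocomparability graphs}

Section~\ref{sec:greedy} recalls RMM and explains the idea of the proof on interval graphs.
Section~\ref{sec:orderings} defines the orderings used for cocomparability graphs, and Section~\ref{sec:proof} contains the proof.

\subsection{The greedy algorithm and interval graphs}\label{sec:greedy}

Given a vertex ordering~$\sigma$, we identify each vertex with its position in~$\sigma$.
Thus $V=\{1,\dots,n\}$, and ``rightmost'' means ``largest''.
Algorithm~\ref{alg:rmm} is the algorithm of~\cite{MNN18}.\footnote{The version in~\cite{MNN18} also outputs the order in which the vertices are visited. Recording it takes $O(n)$~time.}
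We call an iteration of its loop a \emph{round}, and we say that the vertex~$x$ \emph{starts} this round.

\begin{algorithm}[htb]
\caption{RMM($G,\sigma$)}\label{alg:rmm}
\begin{algorithmic}[1]
\REQUIRE A graph $G$ and an ordering $\sigma$ of its vertices.
\ENSURE A matching $M$ of $G$.
\STATE $M\leftarrow\emptyset$; all vertices are unvisited
\WHILE{some vertex is unvisited}
  \STATE visit the rightmost unvisited vertex $x$
  \IF{$x$ has an unvisited neighbor}
    \STATE visit the rightmost such neighbor $y$ and add $\{x,y\}$ to $M$
  \ENDIF
\ENDWHILE
\RETURN $M$
\end{algorithmic}
\end{algorithm}

For motivation, let $G$ be an interval graph with its intervals sorted by left endpoint, and suppose that RMM leaves a vertex~$b$ free.
If $\{a,c\}$ is an edge with $a<b\le c$, then $a$ is adjacent to~$b$.
As $b$ remained free, $a$ must have been taken by a vertex to the right of~$b$.
So we can cut the graph just before~$b$ by deleting the left ends of the matching edges that pass over~$b$.
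The right ends of these edges lose their partners, and we would next like to cut the graph before each of them.
We will see that this process produces a set~$S$ as in Observation~\ref{obs:certificate}, even on cocomparability graphs.

\subsection{Vertex orderings of cocomparability graphs}\label{sec:orderings}

\begin{definition}\label{def:ordering}
A vertex ordering of $G=(V,E)$ is an \emph{LDFS umbrella-free ordering} if the following hold whenever $a<b<c$ and $\{a,c\}\in E$:
\begin{itemize}
\item[(U)] $\{a,b\}\in E$ or $\{b,c\}\in E$;
\item[(L)] if $\{a,b\}\notin E$, then some vertex $d$ with $a<d<b$ satisfies $\{d,b\}\in E$ and $\{d,c\}\notin E$.
\end{itemize}
\end{definition}

The graphs that have an ordering with property~(U) are exactly the cocomparability graphs~\cite{KS93}, and property~(L) characterizes the orderings produced by LDFS~\cite{CK08}.
McConnell and Spinrad compute an ordering with property~(U) in linear time, and K\"ohler and Mouatadid turn it into one with both properties.

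\begin{theorem}[\cite{MS99,KM14}]\label{thm:ordering}
Given a cocomparability graph with $n$~vertices and $m$~edges, an LDFS umbrella-free ordering can be computed in $O(n+m)$~time.
\end{theorem}

The graph need not be connected, since (U) and~(L) are preserved when orderings of the components are concatenated.
Theorem~\ref{thm:ordering} serves only to supply the input of RMM.

\subsection{The analysis for cocomparability graphs}\label{sec:proof}

Fix an LDFS umbrella-free ordering~$\sigma$ of~$G$, and let $M$ be the output of RMM$(G,\sigma)$.
Let $p(v)$ denote the partner of a vertex~$v$, with $p(v)=0$ if $v$ is free.

\begin{definition}[marking]\label{def:marking}
For $x=1,\dots,n$ in this order, \emph{mark}~$x$ if $x$ is free or if there is a marked vertex~$b$ with $p(x)<b<x$.
Let $S\subseteq V$ be the set of partners of marked vertices.
\end{definition}

For example, let $G$ be the complete bipartite graph with sides $\{2,4\}$ and $\{1,3,5,6\}$.
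RMM chooses the edges $\{4,6\}$ and $\{2,5\}$.
Vertices $1$ and~$3$ are marked because they are free, $5$~is marked because its edge passes over~$3$, and $6$~is marked because its edge passes over~$5$.
Thus $S=\{2,4\}$.

The next observation is all that we need to know about the algorithm.

\begin{observation}\label{obs:greedy}
Let $x$ be a marked vertex. Then
\begin{itemize}
\item[(i)] $x\notin S$, and
\item[(ii)] every neighbor $v$ of~$x$ with $v<x$ and $v\notin S$ satisfies $v<p(x)$.
\end{itemize}
\end{observation}

\begin{proof}
Every marked vertex~$x$ has $p(x)<x$, and hence every $s\in S$ has $p(s)>s$. This gives~(i).

Since $p(x)<x$, the vertex~$x$ starts a round.
If $v$ had been visited in an earlier round, started by some $x'>x$, then $p(x')=v<x<x'$, so $x'$ would be marked and $v$ would lie in~$S$.
Thus $v$ is still available to~$x$, and RMM chooses $p(x)\ge v$.
Finally, $p(x)\ne v$ because $p(x)\in S$.
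\end{proof}

We now show that $G-S$ falls apart just before every marked vertex.

\begin{lemma}\label{lem:cut}
There is no triple $(a,b,c)$ such that $a<b\le c$, the vertex $b$ is marked, and $\{a,c\}$ is an edge of $G-S$.
\end{lemma}

\begin{proof}
Suppose otherwise, and choose such a triple with $c-a$ minimum (see Figure~\ref{fig:cut}).
Then $b$ is the only marked vertex in the interval $(a,c]$.
Indeed, if $b'<b''$ were two such vertices, then $\{a,b'\}$ or $\{b',c\}$ would be an edge by~(U).
As $b'\notin S$, this would make $(a,b',b')$ or $(b',b'',c)$ a shorter triple.
It follows that
\begin{equation}\label{eq:far}
\text{every marked vertex $x\le c$ satisfies $p(x)\le a$,}
\end{equation}
since otherwise both $x$ and a marked vertex between $p(x)$ and~$x$ would lie in $(a,c]$.

In particular $p(b)\le a$.
By Observation~\ref{obs:greedy}(ii), all neighbors of~$b$ in $[a,b)$ therefore belong to~$S$.
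Hence $\{a,b\}\notin E$, and so $b<c$.
Now (L) gives a vertex~$d$ with $a<d<b$ that is adjacent to~$b$ but not to~$c$.
Then $d\in S$, that is, $d=p(e)$ for a marked vertex~$e$, and $e>c$ by~\eqref{eq:far}.
Property~(U), applied to $d<c<e$, shows that $c$ is a neighbor of~$e$.
Since $c\notin S$, Observation~\ref{obs:greedy}(ii) yields $c<p(e)=d$, a contradiction.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[
  v/.style={circle,fill=black,inner sep=0pt,minimum size=5pt},
  m/.style={rectangle,draw=black,fill=white,inner sep=0pt,minimum size=7pt}]
\node[v,label=below:$a$] (a) at (0,0) {};
\node[v,label=below:$d$] (d) at (1.6,0) {};
\node[m,label=below:$b$] (b) at (3.2,0) {};
\node[v,label=below:$c$] (c) at (4.8,0) {};
\node[m,label=below:$e$] (e) at (6.4,0) {};
\draw (a) to[bend left=45] (c);
\draw (d) -- (b);
\draw (c) -- (e);
\draw[ultra thick] (d) to[bend left=45] (e);
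\draw[dotted,thick] (a) to[bend left=30] (b);
\draw[dotted,thick] (d) to[bend left=30] (c);
\end{tikzpicture}
\caption{The proof of Lemma~\ref{lem:cut}. Squares are marked vertices, the thick edge is in~$M$, and dotted pairs are non-adjacent. RMM would have preferred~$c$ to~$d$ as the partner of~$e$.}
\label{fig:cut}
\end{figure}

The theorem of Mertzios, Nichterlein, and Niedermeier follows.

\begin{theorem}\label{thm:main}
Let $G$ be a cocomparability graph with $n$~vertices and $m$~edges.
For every LDFS umbrella-free ordering~$\sigma$ of~$G$, Algorithm~\ref{alg:rmm} computes a maximum matching of~$G$ in $O(n+m)$~time.
In particular, a maximum matching can be computed from $G$ alone in $O(n+m)$~time.
\end{theorem}

\begin{proof}
By the definition of~$S$, the vertices that are free or have their partner in~$S$ are exactly the marked ones.
They lie outside~$S$ by Observation~\ref{obs:greedy}(i).
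A path in $G-S$ between two marked vertices $b'<b$ would contain an edge $\{a,c\}$ with $a<b\le c$, contrary to Lemma~\ref{lem:cut}.
Thus each component of $G-S$ contains at most one marked vertex, and $M$ is maximum by Observation~\ref{obs:certificate}.

For the running time, one pointer moving from~$n$ down to~$1$ finds the vertices that start the rounds.
The round started by~$x$ scans the adjacency list of~$x$ once.
This takes $O(n+m)$~time in total.
The last statement follows by first computing~$\sigma$ with Theorem~\ref{thm:ordering}.
\end{proof}

\begin{remark}\label{rem:scheduling}
To see where the marking comes from, regard the vertices as unit-time jobs, where $v$ must precede~$u$ if $u<v$ and $\{u,v\}\notin E$.
This relation is transitive by~(U).
By~(L), the decreasingly sorted successor lists are lexicographically nondecreasing along~$\sigma$, as in the labeling of Coffman and Graham~\cite{CG72}.
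The rounds of RMM are the time slots of the resulting list schedule, and the marked vertices play the role of the block boundaries in its optimality proof.
Lexicographic labelings have also been linked to cocomparability graphs by Pruesse, Corneil, and Mouatadid~\cite{PCM}.

One could therefore assemble a proof of Theorem~\ref{thm:main} from the scheduling literature.
It would have to verify this translation, construct the blocks, show by comparing successor lists that each block precedes the next, and return from schedules to matchings.
Working directly in the graph removes the first and the last of these steps.
The blocks give way to the one-line rule of Definition~\ref{def:marking}, and the comparison of lists gives way to a single use of~(L).
\end{remark}

\section{Conclusion}

The optimality of RMM on cocomparability graphs comes down to one configuration of five vertices, in which the algorithm would have chosen a different partner.
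The proof also has an algorithmic benefit.
No linear-time test for property~(U) is known (see the discussion in~\cite{MNN18}), but with the set~$S$ one can check the output instead of the input.
This gives an algorithm that is \emph{robust} in the sense of Raghavan and Spinrad~\cite{RS03}.

\begin{corollary}\label{cor:robust}
Given an arbitrary graph~$G$, one can in $O(n+m)$~time either compute a maximum matching together with a set~$S$ as in Observation~\ref{obs:certificate}, or correctly report that $G$ is not a cocomparability graph.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:ordering}, and reject if it does not return a vertex ordering within its time bound.
Otherwise run RMM and compute the marking.
The marking takes $O(n)$~time, since $p(x)$ only has to be compared with the most recently marked vertex.
Then compute the components of $G-S$, and reject if one of them contains two marked vertices.
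By the proof of Theorem~\ref{thm:main}, no cocomparability graph is rejected.
Observation~\ref{obs:greedy}(i) holds for every ordering, so if $G$ is not rejected, then Observation~\ref{obs:certificate} applies.
\end{proof}

\end{document}
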